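\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Etwo}{\mathbb{E}_2}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Pithree}{\mathbf{\Pi}^0_3}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
  We show that the strongly ergodic quasi-invariant measures of a
  countable Borel equivalence relation admit a uniform decomposition,
  and that the failure of strong ergodicity is the only obstacle to
  the essential countability of measure equivalence on its
  non-hyperfinite ergodic measures. We also answer a question of
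  Kechris on the Borel complexity of ergodicity.
\end{abstract}

\title[Ergodic quasi-invariant measures]{On the classification of
  ergodic quasi-invariant Borel probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Suppose that $E$ is a countable Borel equivalence relation on a
standard Borel space $X$, and let $P(X)$ denote the space of Borel
probability measures on $X$. A measure $\mu \in P(X)$ is
\emph{quasi-invariant} if the $E$-saturation of every $\mu$-null set
is $\mu$-null, and \emph{ergodic} if it assigns measure zero or one to
each $E$-invariant Borel set. Two measures are \emph{equivalent} if
they have the same null sets. Ergodic quasi-invariant measures are
either equivalent or mutually singular, and our concern is with their
classification up to equivalence.

For invariant measures, the problem was solved by Farrell and
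Varadarajan (see \cite{Farrell, Varadarajan}). They found a single
Borel map $X \to P(X)$ that recovers each ergodic invariant measure
from almost every one of its points. Ditzen obtained such a
\emph{uniform decomposition} for the measures with any one prescribed
Radon--Nikodym cocycle (see \cite{Ditzen}).

The situation changes when the cocycle is allowed to vary. A
\emph{reduction} of one equivalence relation to another is a map under
which two points are related if and only if their images are. An
equivalence relation is \emph{essentially countable} if it has a Borel
reduction to a countable Borel equivalence relation. The relation on
$2^\N$ given by
\[
  c \mathrel{\Etwo} d \iff \sum_{c(n) \neq d(n)} \frac{1}{n+1} < \infty
\]
is not essentially countable. In fact, it is not even classifiable by
countable structures (see \cite{Hjorth}). Using Kakutani's theorem on
product measures, Kechris--Sofronidis showed that measure equivalence
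is not classifiable by countable structures either (see
\cite{KechrisSofronidis}). Together with the Glimm--Effros dichotomy,
their argument applies to the ergodic quasi-invariant measures of every
non-smooth $E$.

We say that $\mu$ is \emph{hyperfinite} if, on a $\mu$-conull Borel
set, $E$ is the union of an increasing sequence of Borel equivalence
relations with finite classes. The measures produced by the argument
above are all hyperfinite, so it says nothing about the others. Yet
Conley--Miller have shown that it is the non-hyperfinite ergodic
measure classes that govern the base of the measure reducibility
hierarchy (see \cite{ConleyMiller}), and Greb\'ik--Lutz have recently
constructed relations with a finite, non-zero number of them (see
\cite{GrebikLutz}). Here we determine exactly when these classes can be
classified by a countable Borel equivalence relation. We are not aware
of earlier work on this problem, nor of its having been posed in print.

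A sequence $(A_n)_{n \in \N}$ of Borel sets is \emph{asymptotically
invariant} if $\mu(A_n \mathbin{\triangle} T(A_n)) \to 0$ for every
Borel automorphism $T$ of $X$ that preserves each $E$-class. A
quasi-invariant measure is \emph{strongly ergodic} if $\mu(A_n)
\mu(X \setminus A_n) \to 0$ for every such sequence (see
\cite{JonesSchmidt}). This property depends only on the measure class.
It holds, for example, for Bernoulli shifts of non-amenable groups and
for ergodic measure-preserving actions of groups with property (T).

In \S\ref{ergodicity}, we express quasi-invariance and ergodicity
through estimates in total variation. Kechris has shown that, for the
shift of a countably infinite group, the set of ergodic quasi-invariant
measures is $\Pithree$-hard, and that it is $\Pithree$-complete for
$\Z$. For the free group of countably infinite rank, he showed that it
is $\mathbf{\Pi}^0_\alpha$-complete for some $3 \le \alpha \le \omega +
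2$, and left the value of $\alpha$ open (see \cite{Kechris:Quasi}). Our
estimates show that $\alpha = 3$.

\begin{introtheorem} \label{intro:complexity}
  Suppose that a countable group $\Gamma$ acts continuously on a Polish
  space $X$. Then the set of ergodic quasi-invariant measures is a
  $\Pithree$ subset of $P(X)$. In particular, it is $\Pithree$-complete
  for the shift of every countably infinite group.
\end{introtheorem}

In \S\ref{expanders}, we turn to strongly ergodic measures. We show
that each of them carries a rapidly mixing reversible random walk whose
transition probabilities are uniformly close to one of countably many
fixed kernels. We then prove that, among the walks close to a given
kernel, mutual singularity passes to arbitrary mixtures. This yields a
uniform decomposition for all strongly ergodic measures at once, with
no restriction on their cocycles, at the price of a countable ambiguity.

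\begin{introtheorem} \label{intro:decomposition}
  Suppose that $E$ is a countable Borel equivalence relation on a
  standard Borel space $X$. Then there exist a standard Borel space
  $Y$, a Borel family $(\mu_y)_{y \in Y}$ of strongly ergodic
  quasi-invariant measures, and a Borel set $R \subseteq X \times Y$
  such that:
  \begin{enumerate}
    \item Every strongly ergodic quasi-invariant measure is equivalent
      to $\mu_y$ for at least one, and only countably many, $y \in Y$.
    \item For all $x \in X$, the set $\{y \in Y \mid (x, y) \in R\}$
      is countable.
    \item For all $y \in Y$, the set $\{x \in X \mid (x, y) \in R\}$
      is $\mu_y$-conull.
  \end{enumerate}
  In particular, the set of strongly ergodic quasi-invariant measures
  is Borel, and measure equivalence on it is essentially countable.
\end{introtheorem}

In \S\ref{perturbations}, we show that strong ergodicity is precisely
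what is needed. An ergodic measure that lacks it can be perturbed in
infinitely many independent directions, and the estimates of
\S\ref{ergodicity} ensure that the limits remain ergodic and
quasi-invariant. One more estimate preserves non-hyperfiniteness, and
leads to the following dichotomy.

\begin{introtheorem} \label{intro:dichotomy}
  Suppose that $E$ is a countable Borel equivalence relation on a
  standard Borel space $X$, and $M$ is the set of its non-hyperfinite
  ergodic quasi-invariant measures. Then exactly one of the following
  holds:
  \begin{enumerate}
    \item Measure equivalence on $M$ is essentially countable.
    \item There is a Borel reduction of $\Etwo$ to measure equivalence
      on $M$.
  \end{enumerate}
  Moreover, condition (1) holds if and only if every measure in $M$ is
  strongly ergodic.
\end{introtheorem}

\section{Ergodicity} \label{ergodicity}

We use $\norm{\sigma}$ to denote the total variation norm of a finite
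signed measure $\sigma$, so mutually singular probability measures are
at distance two. We write $g \sigma$ for the measure with density $g$
with respect to $\sigma$, and $\sigma \wedge \sigma'$ for the largest
measure below two positive measures.

By \cite[Theorem 1]{FeldmanMoore}, every countable Borel equivalence
relation is the orbit equivalence relation of a Borel action of a
countable group $\Gamma$. We will pass between the two without comment.
A measure $\mu$ is quasi-invariant if and only if $\gamma_* \mu \ll
\mu$ for all $\gamma \in \Gamma$, in which case it is enough to check
asymptotic invariance on the elements of $\Gamma$.

\begin{proposition} \label{ergodicity:criterion}
  Suppose that a countable group $\Gamma$ acts in a Borel fashion on a
  standard Borel space $X$, $\mu \in P(X)$, and $\calF$ is a set of
  bounded Borel functions that is dense in $L^1(\mu)$.
  \begin{enumerate}
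    \item The measure $\mu$ is quasi-invariant if and only if for all
      $\gamma \in \Gamma$ and $\epsilon > 0$, there exists $g \in
      \calF$ with $\norm{\gamma_* \mu - g \mu} \le \epsilon$.
    \item If $\mu$ is quasi-invariant, then it is ergodic if and only
      if for all $f \in \calF$ and $\epsilon > 0$, there are finitely
      many $\gamma_i \in \Gamma$ and $g_i \in \calF$ with
      \[
        \Big\| \Big( f - \int f \, d\mu \Big) \mu - \sum_i \big( g_i
          \mu - (\gamma_i)_* (g_i \mu) \big) \Big\| \le \epsilon.
      \]
  \end{enumerate}
\end{proposition}

\begin{proof}
  Identify $L^1(\mu)$ with the space of signed measures that are
  absolutely continuous with respect to $\mu$. This space is closed in
  total variation, so (1) follows.

  To see (2), let $V$ be the closed linear span of the measures $\sigma
  - \gamma_* \sigma$, where $\gamma \in \Gamma$ and $\sigma \in
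  L^1(\mu)$. The finite sums displayed above are dense in $V$, so the
  stated condition says that $V$ consists of all $\sigma \in L^1(\mu)$
  with $\sigma(X) = 0$. By the Hahn--Banach theorem, this holds if and
  only if the constants are the only elements of $L^\infty(\mu)$ that
  annihilate $V$. But $h$ annihilates $V$ exactly when $h \circ \gamma
  = h$ almost everywhere for all $\gamma \in \Gamma$.
\end{proof}

The advantage of these conditions is that they make no mention of
Radon--Nikodym derivatives.

\begin{proof}[Proof of Theorem \ref{intro:complexity}]
  Embed $X$ into a compact metrizable space $Z$, and let $\calF$
  consist of the restrictions to $X$ of the functions in a countable
  dense subset of $C(Z)$. Then $\calF$ is dense in $L^1(\mu)$ for every
  $\mu \in P(X)$.

  The norm of a signed measure $\sigma$ on $X$ is the supremum of $\int
  h \, d\sigma$ over all continuous $h \colon X \to [-1, 1]$. When
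  $\sigma$ is either of the signed measures in Proposition
  \ref{ergodicity:criterion}, each such integral is a continuous
  function of $\mu$. For fixed functions, group elements, and
  $\epsilon$, the two inequalities therefore define closed subsets of
  $P(X)$. As $\epsilon$ can be taken to be rational, the set of ergodic
  quasi-invariant measures is a countable intersection of countable
  unions of closed sets. The last assertion now follows from the
  hardness result of \cite{Kechris:Quasi}.
\end{proof}

\begin{remark} \label{ergodicity:borel}
  With $\calF$ as above, $\mu \ll \nu$ if and only if $\inf_{g \in
  \calF} \norm{\mu - g \nu} = 0$. This recovers the well-known fact
  that measure equivalence is Borel.
\end{remark}

\section{Expanders} \label{expanders}

Suppose that a countable group $\Gamma$ acts in a Borel fashion on $X$.
Throughout, $S$ denotes a finite symmetric subset of $\Gamma$
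containing the identity, and $\iota$ denotes the involution of $X
\times S$ given by $\iota(x, s) = (s x, s^{-1})$. Given a measure $\xi$
on $X \times S$ and Borel sets $A, B \subseteq X$, set
\[
  \xi(A, B) = \xi(\{(x, s) \mid x \in A \text{ and } s x \in B\}).
\]

Every quasi-invariant measure $\mu$ has a \emph{Radon--Nikodym
cocycle}, that is, a Borel function $\rho \colon E \to (0, \infty)$ with
$\rho(x, z) = \rho(x, y) \rho(y, z)$ and $\mu(\gamma B) = \int_B
\rho(\gamma x, x) \, d\mu(x)$ (see \cite[\S 8]{KechrisMiller}). Set
$k(x, s) = \min\{1, \rho(s x, x)\}$, and let $\theta_S$ be the measure
on $X \times S$ whose restriction to $X \times \{s\}$ is $k(\cdot, s)
\mu$. Since
\begin{equation} \label{expanders:balance}
  k(x, s) = k(s x, s^{-1}) \rho(s x, x),
\end{equation}
the measure $\theta_S$ is $\iota$-invariant. It is also equivalent to
the product of $\mu$ with counting measure.

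A \emph{walk} is an $\iota$-invariant Borel probability measure $\xi$
on $X \times S$. We use $\nu_\xi$ to denote its projection onto $X$,
and $q_\xi(x, s)$ to denote the conditional probability of $s$ given
$x$. The \emph{Markov operator} of $\xi$, given by $(Q f)(x) = \sum_{s
\in S} q_\xi(x, s) f(s x)$, is a self-adjoint contraction of
$L^2(\nu_\xi)$. We say that $\xi$ is an \emph{expander} if $\xi(A, X
\setminus A) \ge \nu_\xi(A) \nu_\xi(X \setminus A) / 2$ for all Borel
sets $A \subseteq X$. By integrating over level sets, this is
equivalent to the requirement that
\begin{equation} \label{expanders:poincare}
  \iint |f(x) - f(y)| \, d\nu_\xi(x) \, d\nu_\xi(y) \le 2 \int |f(x) -
    f(s x)| \, d\xi(x, s)
\end{equation}
for all bounded Borel functions $f \colon X \to \R$.

Fix an enumeration $(\gamma_n)_{n \in \N}$ of $\Gamma$. The
\emph{saturation} of $\nu \in P(X)$ is the quasi-invariant measure
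$\overline{\nu} = \sum_{n \in \N} 2^{-n-1} (\gamma_n)_* \nu$.

\begin{proposition} \label{expanders:strong}
  Suppose that $\xi$ is an expander. Then the saturation of $\nu_\xi$
  is strongly ergodic.
\end{proposition}

\begin{proof}
  Set $\nu = \nu_\xi$, and suppose that $(A_n)_{n \in \N}$ is
  asymptotically invariant with respect to $\overline{\nu}$. Then
  $\nu(A_n \mathbin{\triangle} \gamma A_n) \to 0$ for all $\gamma \in
  \Gamma$. It follows both that $\overline{\nu}(A_n) - \nu(A_n) \to 0$
  and that $\xi(A_n, X \setminus A_n) \to 0$. The latter ensures that
  $\nu(A_n) \nu(X \setminus A_n) \to 0$.
\end{proof}

From here until the proof of Theorem \ref{intro:decomposition}, we
assume that $X$ is a zero-dimensional compact metrizable space on which
$\Gamma$ acts continuously, and we set $\delta = 1/128$. A
\emph{template} is a locally constant function $p \colon X \times S \to
[0, 1]$, with rational values, such that $\sum_{s \in S} p(x, s) = 1$
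for all $x \in X$. There are only countably many templates, even as $S$
varies. Let $W_p$ be the set of expanders $\xi$ on $X \times S$ for
which
\begin{equation} \label{expanders:close}
  \sum_{s \in S} |q_\xi(x, s) - p(x, s)| \le \delta \quad \text{for
    $\nu_\xi$-almost all } x \in X.
\end{equation}
It is essential that this is a pointwise condition, rather than one on
average.

\begin{proposition} \label{expanders:compact}
  Suppose that $p$ is a template. Then $W_p$ is a compact subset of
  $P(X \times S)$.
\end{proposition}

\begin{proof}
  The set of walks is closed. As continuous functions are dense in
  $L^1$, it is enough to check (\ref{expanders:poincare}) for
  continuous $f$, and (\ref{expanders:close}) is equivalent to the
  requirement that
  \[
    \Big| \int h \, d\xi - \int \sum_{s \in S} h(x, s) p(x, s) \,
      d\nu_\xi(x) \Big| \le \delta \int \max_{s \in S} |h(x, s)| \,
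      d\nu_\xi(x)
  \]
  for all continuous $h \colon X \times S \to \R$. Each of these
  conditions is closed.
\end{proof}

We next show that every strongly ergodic measure is accounted for by
some template. Lemma \ref{expanders:gap} below is a form of the local
spectral gap of strongly ergodic actions, due to Marrakchi for
invariant measures and to Li--Vigolo--Zhang in general (see
\cite{Marrakchi, LiVigoloZhang}). We include its short proof.

\begin{proposition} \label{expanders:existence}
  Suppose that $\mu \in P(X)$ is quasi-invariant and strongly ergodic.
  Then there exist a template $p$ and $\xi \in W_p$ for which $\nu_\xi
  \ll \mu$.
\end{proposition}

\begin{proof}
  We first find a walk that mixes well.

  \begin{lemma} \label{expanders:gap}
    For all $\lambda > 0$, there is a walk $\xi$, with $\nu_\xi \ll
    \mu$, whose Markov operator has norm at most $\lambda$ on the
    functions of mean zero.
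  \end{lemma}

  \begin{proof}
    There exist $S$ and $\kappa > 0$ such that $\theta_S(A, X \setminus
    A) \ge \kappa$ whenever $1/4 \le \mu(A) \le 3/4$, since otherwise
    there would be an asymptotically invariant sequence of such sets.
    The family of Borel sets $A$ with $\mu(A) \le 1/4$ and $\theta_S(A,
    X \setminus A) \le \kappa \mu(A)$ contains the empty set and is
    closed under countable increasing unions. It therefore has an
    element $A_0$ that is maximal modulo null sets. Set $K = X
    \setminus A_0$.

    We claim that $\theta_S(A, K \setminus A) > \kappa \mu(A)$ for all
    Borel sets $A \subseteq K$ with $0 < \mu(A) \le 1/2$. Otherwise,
    the set $A' = A_0 \cup A$ satisfies $\theta_S(A', X \setminus A')
    \le \kappa \mu(A')$ and $\mu(A') \le 3/4$. Maximality then forces
    $\mu(A') > 1/4$, contradicting the choice of $\kappa$.

    Consider the Markov chain on $K$ that moves from $x$ along $s \neq
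    1$ with probability $k(x, s) \one_K(s x) / (2|S|)$, and otherwise
    uses the identity. Together with the normalized restriction of
    $\mu$ to $K$, it determines a walk, whose conductance is positive
    by the claim. Cheeger's inequality for reversible Markov chains
    (see \cite{LawlerSokal}) ensures that the spectrum of its Markov
    operator on the functions of mean zero is bounded away from one.
    This operator is positive, since the chain uses the identity with
    probability at least $1/2$, so its norm on these functions is
    strictly less than one. Let $x$ be the initial point of the
    stationary chain, and let $s_1, \ldots, s_n$ be its first $n$
    steps. By reversibility, the law of $(x, s_n \cdots s_1)$ is a walk
    on $X \times S^n$. It is as desired when $n$ is sufficiently large.
  \end{proof}

  Set $\epsilon = \delta / 4$ and $\lambda = \epsilon / 3$. Let $\xi_1$
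  be a walk on some $X \times S$ as in Lemma \ref{expanders:gap}, with
  projection $\nu_1$, transition probabilities $q_1$, and Markov
  operator $Q$. As every Borel set is approximated in measure by clopen
  sets, there is a template $p$ for which the set
  \[
    B_0 = \Big\{ x \in X \;\Big|\; \sum_{s \in S} |q_1(x, s) - p(x, s)|
      > \delta / 2 \Big\}
  \]
  has $\nu_1$-measure at most $\epsilon / 4$. Define an increasing
  sequence of Borel sets by $B_{n+1} = B_0 \cup \{x \in X \mid (Q
  \one_{B_n})(x) > \epsilon\}$. If $\nu_1(B_n) \le \epsilon / 2$, then
  Chebyshev's inequality gives
  \[
    \nu_1(B_{n+1}) \le \epsilon / 4 + (2 / \epsilon)^2 \lambda^2
      \nu_1(B_n) \le \epsilon / 2.
  \]
  So the set $B = \bigcup_{n \in \N} B_n$ has $\nu_1$-measure at most
  $\epsilon / 2$, and $Q \one_B \le \epsilon$ on its complement $L$.

  Let $\nu$ be the normalized restriction of $\nu_1$ to $L$. Let $\xi$
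  be the walk with projection $\nu$ obtained from $\xi_1$ by replacing
  each step from $L$ into $B$ with the identity. For $x \in L$, this
  changes the transition probabilities by at most $2 \epsilon = \delta
  / 2$ in total, so (\ref{expanders:close}) holds. If $A \subseteq L$
  is a Borel set with $\nu(A) \le 1/2$, then
  \[
    \xi_1(A, L \setminus A) = \nu_1(A) - \xi_1(A, A) - \xi_1(A, B) \ge
      \nu_1(A) (1 - \nu_1(A) - \lambda - \epsilon).
  \]
  As $\nu_1(A) \le \nu(A)$ and $\lambda + \epsilon \le 1/4$, it follows
  that $\xi(A, X \setminus A) \ge \nu(A) \nu(X \setminus A) / 2$. Both
  sides are unchanged under complementation, so $\xi$ is an expander.
\end{proof}

Pairwise singular measures can have mixtures that are far from
singular, as the horizontal and vertical lines in the unit square show.
The heart of our argument is that this cannot happen within $W_p$.

\begin{proposition} \label{expanders:mixture}
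  Suppose that $p$ is a template, $C, D \subseteq W_p$ are Borel, and
  $\alpha$ and $\beta$ are Borel probability measures on $C$ and $D$
  for which $a = \int \nu_\xi \, d\alpha(\xi)$ and $b = \int \nu_\zeta
  \, d\beta(\zeta)$ are not mutually singular. Then there exist $\xi
  \in C$ and $\zeta \in D$ with $\norm{\nu_\xi - \nu_\zeta} \le 1/2$.
\end{proposition}

\begin{proof}
  By differentiating along a refining sequence of clopen partitions
  that generates the topology, we can take $q_\xi(x, s)$ to be jointly
  Borel in $\xi$, $x$, and $s$.

  Endow $C \times X \times S$ with the measure $\alpha(d\xi) \, \xi(dx,
  ds)$, and let $a_S$ be its projection onto $X \times S$. Let
  $\alpha_x$ and $\alpha_{x,s}$ be the conditional distributions of
  $\xi$ given $x$ and given $(x, s)$, and let $q_a(x, s)$ be the
  conditional probability of $s$ given $x$. Then
  \begin{equation} \label{expanders:bayes}
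    q_a(x, s) \, \alpha_{x,s}(d\xi) = q_\xi(x, s) \, \alpha_x(d\xi)
  \end{equation}
  for $a$-almost all $x$ and all $s \in S$. Since every walk is
  $\iota$-invariant, so too is $a_S$, and the uniqueness of
  disintegrations ensures that $\alpha_{\iota(x, s)} = \alpha_{x,s}$
  for $a_S$-almost all $(x, s)$. Define $b_S$, $\beta_x$,
  $\beta_{x,s}$, and $q_b$ in the same way. Condition
  (\ref{expanders:close}) passes to the averages $q_a$ and $q_b$.

  Set $m = a \wedge b$ and $m_S = a_S \wedge b_S$. Then $m$ is non-zero
  and $m_S$ is $\iota$-invariant. If $u$ and $v$ are the densities of
  $a$ and $b$ with respect to $a + b$, then $m_S(dx, \{s\}) = r(x, s)
  \, m(dx)$, where
  \[
    r(x, s) = \frac{\min\{u(x) q_a(x, s), v(x) q_b(x, s)\}}{\min\{u(x),
      v(x)\}}
  \]
  lies between $q_a(x, s)$ and $q_b(x, s)$. In particular,
  \begin{equation} \label{expanders:between}
    \sum_{s \in S} |r(x, s) - q_a(x, s)| \le 2 \delta \quad \text{and}
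      \quad \sum_{s \in S} |r(x, s) - q_b(x, s)| \le 2 \delta
  \end{equation}
  for $m$-almost all $x$.

  Let $J$ be the measure $m(dx) \, \alpha_x(d\xi) \, \beta_x(d\zeta)$
  on $C \times D \times X$, and let $\pi$ be its projection onto $C
  \times D$. We will show that, conditionally on $(\xi, \zeta)$, the
  distribution of $x$ is close to $\nu_\xi$ on average. To this end,
  let $J'$ be the measure on $C \times D \times X \times S$ obtained
  from $J$ by choosing $s$ with probability $q_\xi(x, s)$, and let
  $\iota$ act on the last two coordinates.

  \begin{lemma} \label{expanders:mixture:reversible}
    The measure $J'$ satisfies $\norm{J' - \iota_* J'} \le 16 \delta
    \norm{m}$.
  \end{lemma}

  \begin{proof}
    The measure $H = m_S(dx, ds) \, \alpha_{x,s}(d\xi) \,
    \beta_{x,s}(d\zeta)$ is $\iota$-invariant, so it is enough to show
    that $\norm{J' - H} \le 8 \delta \norm{m}$. By
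    (\ref{expanders:bayes}), the fibers of $J'$ and $H$ over $(x, s)$,
    relative to $m$, are $q_a(x, s) \, \alpha_{x,s} \times \beta_x$ and
    $r(x, s) \, \alpha_{x,s} \times \beta_{x,s}$. The distance between
    them is at most
    \[
      |q_a(x, s) - r(x, s)| + 2 |r(x, s) - q_b(x, s)| + q_b(x, s)
        \norm{\beta_x - \beta_{x,s}}.
    \]
    When summed over $S$, the first two terms contribute at most $6
    \delta$, by (\ref{expanders:between}). The analog of
    (\ref{expanders:bayes}) for $\beta$ shows that the last contributes
    \[
      \int \sum_{s \in S} |q_b(x, s) - q_\zeta(x, s)| \,
        d\beta_x(\zeta),
    \]
    which is at most $2 \delta$, by (\ref{expanders:close}).
  \end{proof}

  \begin{lemma} \label{expanders:mixture:independent}
    The measure $J$ satisfies $\norm{J - \pi(d\xi, d\zeta) \,
    \nu_\xi(dx)} \le 32 \delta \norm{m}$.
  \end{lemma}

  \begin{proof}
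    For each $x \in X$, let $F_x$ be the measure $(dm / da)(x) \,
    \beta_x$ on $D$. Then
    \[
      J = \alpha(d\xi) \, \nu_\xi(dx) \, F_x(d\zeta) \quad \text{and}
        \quad J' = \alpha(d\xi) \, \xi(dx, ds) \, F_x(d\zeta).
    \]
    As each $\xi$ is $\iota$-invariant, it follows that
    \[
      \norm{J' - \iota_* J'} = \iint \norm{F_x - F_{s x}} \, d\xi(x, s)
        \, d\alpha(\xi).
    \]
    Apply (\ref{expanders:poincare}) to the functions $x \mapsto
    F_x(U)$, sum over the pieces $U$ of a finite Borel partition of
    $D$, and pass to the limit along a refining sequence of partitions
    that generates the Borel sets. This gives
    \[
      \iint \norm{F_x - F_y} \, d\nu_\xi(x) \, d\nu_\xi(y) \le 2 \int
        \norm{F_x - F_{s x}} \, d\xi(x, s).
    \]
    Set $G_\xi = \int F_y \, d\nu_\xi(y)$, so that $\pi = \alpha(d\xi)
    \, G_\xi(d\zeta)$. The norm that we wish to estimate is $\iint
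    \norm{F_x - G_\xi} \, d\nu_\xi(x) \, d\alpha(\xi)$, which is at
    most $2 \norm{J' - \iota_* J'}$ by convexity. Now apply Lemma
    \ref{expanders:mixture:reversible}.
  \end{proof}

  The definition of $J$ is symmetric in $\alpha$ and $\beta$, so Lemma
  \ref{expanders:mixture:independent} also holds with $\nu_\zeta$ in
  place of $\nu_\xi$. Hence
  \[
    \int \norm{\nu_\xi - \nu_\zeta} \, d\pi(\xi, \zeta) \le 64 \delta
      \norm{m} = \norm{\pi} / 2,
  \]
  and the proposition follows, as $\pi$ is non-zero.
\end{proof}

Write $\xi \approx \zeta$ if $\nu_\xi$ and $\nu_\zeta$ are not mutually
singular. By applying Proposition \ref{expanders:mixture} to point
masses, we see that if $\xi, \zeta \in W_p$, then
\[
  \xi \approx \zeta \iff \norm{\nu_\xi - \nu_\zeta} \le 1/2.
\]
As probability measures at distance at most one are not mutually
singular, it follows that $\approx$ is an equivalence relation on
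$W_p$. It is closed, since the norm is lower semicontinuous. So
Proposition \ref{expanders:compact} ensures that $Y_p = W_p /
{\approx}$ is a compact metrizable space. We use $[\xi]$ to denote the
class of $\xi$.

We can now read off $[\xi]$ from a single typical point. The passage
from singular mixtures to uniformly consistent tests is the classical
minimax argument of Le Cam and Kraft (see \cite{Kraft}).

\begin{proposition} \label{expanders:decoding}
  Suppose that $p$ is a template. Then there is a Borel set $R_p
  \subseteq X \times Y_p$ such that each $x \in X$ is related to at
  most one point of $Y_p$, and $\nu_\xi(\{x \in X \mid (x, [\xi]) \in
  R_p\}) = 1$ for all $\xi \in W_p$.
\end{proposition}

\begin{proof}
  Suppose that $U, V \subseteq Y_p$ are non-empty open sets with
  disjoint closures, and let $C$ and $D$ be the preimages of these
  closures in $W_p$. Given $\alpha \in P(C)$ and $\beta \in P(D)$,
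  define $a$ and $b$ as in Proposition \ref{expanders:mixture}. That
  proposition ensures that they are mutually singular, so the infimum
  of
  \[
    \int h \, da + \int (1 - h) \, db
  \]
  over all continuous $h \colon X \to [0, 1]$ is zero. This expression
  is affine and continuous in $h$ and in $(\alpha, \beta)$, and $P(C)
  \times P(D)$ is compact and convex. The minimax theorem (see
  \cite{Sion}) therefore yields continuous functions $h_n \colon X \to
  [0, 1]$ for which it is at most $2^{-n}$ for all $\alpha$ and $\beta$
  simultaneously. Set $A_{U,V} = \{x \in X \mid h_n(x) \to 0\}$. By
  considering point masses and summing over $n$, we see that $A_{U,V}$
  is $\nu_\xi$-conull when $[\xi] \in U$, and $\nu_\xi$-null when
  $[\xi] \in V$.

  Fix a countable basis for $Y_p$. Let $R_p$ consist of the pairs $(x,
  y)$ such that $y \in U \implies x \in A_{U,V}$ and $y \in V \implies
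  x \notin A_{U,V}$, for all basic open sets $U$ and $V$ as above.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{intro:decomposition}]
  Fix a Borel action of a countable group $\Gamma$ generating $E$, as
  well as a Borel injection $j \colon X \to 2^\N$. The map $x \mapsto
  (j(\gamma^{-1} x))_{\gamma \in \Gamma}$ identifies $X$ with a
  shift-invariant Borel subset of $(2^\N)^\Gamma$. A solution for the
  latter space restricts to one for $X$, by discarding those $y$ for
  which $\mu_y(X) = 0$. So we can assume that $X$ is zero-dimensional
  and compact, and that the action is continuous.

  Let $Y$ be the disjoint union of the spaces $Y_p$. Continuous
  surjections between compact metrizable spaces have Borel right
  inverses, so there is a Borel map $y \mapsto \xi_y$ with $[\xi_y] =
  y$. Let $\mu_y$ be the saturation of $\nu_{\xi_y}$, which is strongly
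  ergodic by Proposition \ref{expanders:strong}. Let $R$ consist of the
  pairs $(\gamma x, y)$, where $\gamma \in \Gamma$ and $(x, y) \in R_p$
  for some template $p$. Conditions (2) and (3) follow from Proposition
  \ref{expanders:decoding}.

  To see (1), suppose that $\mu$ is quasi-invariant and strongly
  ergodic. Proposition \ref{expanders:existence} yields a template $p$
  and $\xi \in W_p$ with $\nu_\xi \ll \mu$. If $y = [\xi]$, then
  $\mu_y$ and $\mu$ are not mutually singular, so they are equivalent.
  For each template $p$, the measures $\nu_{\xi_y}$ with $y \in Y_p$
  are pairwise singular, so only countably many of them can be
  absolutely continuous with respect to $\mu$.

  Finally, Remark \ref{ergodicity:borel} ensures that the set of pairs
  $(\mu, y)$ for which $\mu$ is equivalent to $\mu_y$ is Borel, and its
  sections over $P(X)$ are countable by (1). By the Lusin--Novikov
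  theorem (see \cite[Theorem 18.10]{Kechris}), its projection onto
  $P(X)$ is Borel and it has a Borel uniformization. The projection is
  the set of strongly ergodic quasi-invariant measures. The
  uniformization reduces measure equivalence on this set to the
  countable Borel equivalence relation on $Y$ with respect to which $y$
  and $y'$ are related if and only if $\mu_y$ and $\mu_{y'}$ are
  equivalent.
\end{proof}

\begin{remark} \label{expanders:atomic}
  The saturations of point masses are strongly ergodic, by Proposition
  \ref{expanders:strong}. So $E$ is itself Borel reducible to measure
  equivalence on its strongly ergodic measures, and essential
  countability is the best possible bound.
\end{remark}

\section{Perturbations} \label{perturbations}

We now return to a Borel action of a countable group $\Gamma$ on an
arbitrary standard Borel space $X$. A \emph{test} is a finite sequence
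$\tau$ of pairs $(\gamma_i, g_i)$, where $\gamma_i \in \Gamma$ and $g_i
\colon X \to \R$ is bounded and Borel. Its \emph{value} at a finite
measure $\nu$ is given by
\[
  |\nu|_\tau = \Big\| \sum_i (\gamma_i)_* (g_i \nu) \Big\|.
\]
Proposition \ref{ergodicity:criterion} shows that tests can certify
quasi-invariance and ergodicity. We begin by checking that they can
certify non-hyperfiniteness as well. Lemma
\ref{perturbations:isoperimetric} below is a variant of Kaimanovich's
isoperimetric criterion (see \cite{Kaimanovich}).

\begin{proposition} \label{perturbations:certificate}
  Suppose that $\mu \in P(X)$ is quasi-invariant and non-hyperfinite.
  Then there exist a finite set $T$ of tests, a $\mu$-positive Borel
  set $K$, and $\kappa > 0$ such that $|\mu|_\tau = 0$ for all $\tau
  \in T$, but $\sum_{\tau \in T} |\nu|_\tau \ge \kappa \nu(K)$ for
  every hyperfinite quasi-invariant $\nu \in P(X)$.
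\end{proposition}

\begin{proof}
  Define $\rho$, $k$, and $\theta_S$ from $\mu$ as in
  \S\ref{expanders}. Given $S$, $\kappa > 0$, and a Borel set $K
  \subseteq X$, we say that a non-empty finite set $F \subseteq K$,
  contained in the $E$-class of a point $z$, is \emph{F\o lner in $K$}
  if
  \[
    \sum_{x \in F} \ \sum_{s \in S, \ s x \in K \setminus F} k(x, s)
      \rho(x, z) < \kappa \sum_{x \in F} \rho(x, z).
  \]
  This does not depend on the choice of $z$.

  \begin{lemma} \label{perturbations:isoperimetric}
    There exist $S$, $\kappa > 0$, and a $\mu$-positive Borel set $K$
    such that no set is F\o lner in $K$.
  \end{lemma}

  \begin{proof}
    Suppose not, and fix $S$ and $\kappa$. Given a $\mu$-positive Borel
    set $K$, appeal to \cite[Lemma 7.3]{KechrisMiller} to obtain a
    maximal Borel family of pairwise disjoint sets that are F\o lner in
    $K$, and let $U$ be its union. Then $\mu(U) > 0$, since otherwise
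    a set that is F\o lner in $K \setminus [U]_E$ would contradict
    maximality. The integral of a non-negative Borel function is
    unchanged when it is replaced with its $\rho$-weighted averages
    over the classes of a finite Borel subequivalence relation of $E$
    (see \cite[Proposition 2.2]{Miller}). So the set of pairs $(x, s)$
    for which $x \in U$ and $s x$ is in $K$, but not in the same member
    of the family as $x$, has $\theta_S$-measure at most $\kappa
    \mu(U)$.

    Beginning with $K = X$, repeatedly replace $K$ with $K \setminus
    U$, taking intersections at limit stages. After countably many
    steps, what remains is $\mu$-null. The sets that have been removed,
    together with the remaining singletons, are the classes of a finite
    Borel subequivalence relation of $E$. For almost every pair $(x,
    s)$ such that $x$ and $s x$ lie in different classes, either $(x,
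    s)$ or $\iota(x, s)$ was counted above at some stage. So the set of
    such pairs has $\theta_S$-measure at most $2 \kappa$.

    As $S$ and $\kappa$ were arbitrary, there are finite Borel
    subequivalence relations $F_n$ of $E$ such that $\mu(\{x \mid (x,
    \gamma_i x) \notin F_n\}) \le 2^{-n}$ for all $i \le n$. By the
    Borel--Cantelli lemma, the relations $\bigcap_{m \ge n} F_m$
    witness that $\mu$ is hyperfinite, a contradiction.
  \end{proof}

  Fix such $S$, $\kappa$, and $K$. For each finite measure $\nu$ on
  $X$, let $\widehat{\nu}$ be the measure on $X \times S$ given by
  $\widehat{\nu}(dx, \{s\}) = k(x, s) \one_K(x) \one_K(s x) \,
  \nu(dx)$, and set $N(\nu) = \norm{\widehat{\nu} - \iota_*
  \widehat{\nu}}$. Then $N$ is the sum of the values of a set $T$ of
  tests, one for each $s \in S$, and $N(\mu) = 0$.

  Suppose that $w$ is a finitely supported measure on the $E$-class of
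  $z$, and write $w(\{x\}) = h(x) \rho(x, z)$. By
  (\ref{expanders:balance}),
  \[
    N(w) = \sum_{x \in K \cap [z]_E} \ \sum_{s \in S, \ s x \in K} k(x,
      s) \rho(x, z) |h(x) - h(s x)|.
  \]
  None of the sets $\{x \in K \cap [z]_E \mid h(x) > t\}$ is F\o lner
  in $K$, so integration over $t > 0$ shows that $N(w) \ge \kappa
  w(K)$.

  Suppose now that $\nu$ is quasi-invariant and hyperfinite, and fix an
  increasing sequence of finite Borel subequivalence relations $F_n$ of
  $E$ whose union is $E$ on an invariant $\nu$-conull set. Given $n$,
  let $w_x$ be the conditional measure of $\nu$ on $[x]_{F_n}$, and set
  $D_n = \{(x, s) \mid (x, s x) \in F_n\}$. The restriction of
  $\widehat{w_x} - \iota_* \widehat{w_x}$ to $D_n$ is concentrated on
  $[x]_{F_n} \times S$, so the integral of the norms of these
  restrictions is the norm of their integral, which is at most
  $N(\nu)$. Hence
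  \[
    \kappa \nu(K) \le \int N(w_x) \, d\nu(x) \le N(\nu) + 2
      \widehat{\nu}((X \times S) \setminus D_n),
  \]
  and the last term tends to zero.
\end{proof}

We next observe that tests hardly notice multiplication by a density
that is nearly invariant.

\begin{proposition} \label{perturbations:step}
  Suppose that $\mu \in P(X)$ is quasi-invariant and ergodic, but not
  strongly ergodic. Then there exists $0 < t < 1$ with the following
  property. For every finite algebra $\calA$ of Borel sets, there are
  Borel sets $D_j$ such that:
  \begin{enumerate}
    \item $\mu(B \cap D_j) = t \mu(B)$ for all $B \in \calA$ and $j \in
      \N$.
    \item $|(1 + r(\one_{D_j} - t)) \nu|_\tau \to |\nu|_\tau$ for all
      tests $\tau$, finite measures $\nu \ll \mu$, and $0 \le r \le 1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix an asymptotically invariant sequence $(D_j)_{j \in \N}$ whose
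  measures converge to some $0 < t < 1$. Every weak* limit point of
  $(\one_{D_j})_{j \in \N}$ in $L^\infty(\mu)$ is invariant, and
  therefore constant, so $\one_{D_j} \to t$ in the weak* topology. In
  particular, $\mu(B \cap D_j) \to t \mu(B)$ for all Borel sets $B$.
  The measure $\mu$ has no atoms, by Remark \ref{expanders:atomic}. We
  can therefore arrange (1) by modifying each $D_j$ on a set whose
  measure tends to zero, which affects neither asymptotic invariance
  nor weak* convergence.

  To see (2), set $f_j = \one_{D_j} - t$ and $\sigma = \sum_i
  (\gamma_i)_* (g_i \nu)$, where $(\gamma_i, g_i)$ runs through $\tau$.
  Then
  \[
    \sum_i (\gamma_i)_* (g_i (1 + r f_j) \nu) = (1 + r f_j) \sigma + r
      \sum_i (\gamma_i)_* ((f_j - f_j \circ \gamma_i) g_i \nu).
  \]
  The norm of the last sum tends to zero by asymptotic invariance. As
  $\sigma \ll \mu$, we also have $\norm{(1 + r f_j) \sigma} =
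  \norm{\sigma} + r \int f_j \, d|\sigma| \to \norm{\sigma}$.
\end{proof}

Iterating this observation allows us to carry out the product measure
construction of \cite{KechrisSofronidis} on top of the given measure.

\begin{proposition} \label{perturbations:reduction}
  Suppose that $\mu \in P(X)$ is quasi-invariant, ergodic, and
  non-hyperfinite, but not strongly ergodic. Then there is a Borel
  family $(\mu_c)_{c \in 2^\N}$ of non-hyperfinite ergodic
  quasi-invariant measures such that $\mu_c$ and $\mu_d$ are equivalent
  if and only if $c \mathrel{\Etwo} d$.
\end{proposition}

\begin{proof}
  Fix $T$, $K$, and $\kappa$ as in Proposition
  \ref{perturbations:certificate}, $t$ as in Proposition
  \ref{perturbations:step}, and $\epsilon > 0$ with $2 \epsilon |T| <
  \kappa \mu(K)$. Set $\epsilon_n = 2^{-n} \epsilon$ and $r_n = 1 / (2
  \sqrt{n+1})$. Fix a Polish topology generating the Borel structure of
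  $X$, as well as a basis $(U_n)_{n \in \N}$ for it.

  We will recursively construct increasing sequences of finite algebras
  $\calA_n$ of Borel sets and finite sets $T_n \supseteq T$ of tests,
  as well as sets $A_n \in \calA_{n+1}$. For $u \in 2^n$, we write
  \[
    \mu_u = \Big( \prod_{i < n} \big( 1 + u(i) r_i (\one_{A_i} - t)
      \big) \Big) \mu.
  \]
  The density here is $\calA_n$-measurable and lies between $2^{-n}$
  and $2^n$, so $\mu_u$ is quasi-invariant and ergodic.

  Let $\calA_0$ be the algebra generated by $K$. Suppose that we have
  found $\calA_n$, as well as $A_i$ and $T_i$ for all $i < n$. By
  Proposition \ref{ergodicity:criterion}, there is a finite set $T_n$,
  containing $T$ and all earlier $T_i$, such that the following hold
  for all $u \in 2^n$:
  \begin{enumerate}
    \item[(a)] For all $i \le n$, some $\tau \in T_n$ with
      $|\mu_u|_\tau \le \epsilon_n$ is of the form $|\nu|_\tau =
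      \norm{(\gamma_i)_* \nu - g \nu}$.
    \item[(b)] For all $A \in \calA_n$, some $\tau \in T_n$ with
      $|\mu_u|_\tau \le \epsilon_n$ is of the form $|\nu|_\tau =
      \norm{(\one_A - \mu_u(A)) \nu - \sum_i (g_i \nu - (\gamma_i')_*
      (g_i \nu))}$.
  \end{enumerate}
  Fix a finite algebra $\calA_n' \supseteq \calA_n$ of Borel sets that
  contains the following:
  \begin{enumerate}
    \item[(c)] The set $U_n$, and the sets $\gamma_i A$ for all $i \le
      n$ and $A \in \calA_n$.
    \item[(d)] The sets $\{x \mid g(x) > j / 2^n\}$ for all $j \in \Z$
      and functions $g$ that occur in a test in $T_n$.
    \item[(e)] For each $A \in \calA_n$, a compact set $C \subseteq A$
      with $\mu(A \setminus C) \le 4^{-n}$.
  \end{enumerate}
  By applying Proposition \ref{perturbations:step} to $\calA_n'$, we
  obtain a Borel set $A_n$ such that:
  \begin{enumerate}
    \item[(f)] $\mu(B \cap A_n) = t \mu(B)$ for all $B \in \calA_n'$.
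    \item[(g)] $|\mu_v|_\tau \le |\mu_{v \upharpoonright n}|_\tau +
      \epsilon_n$ for all $v \in 2^{n+1}$ and $\tau \in T_n$.
  \end{enumerate}
  Let $\calA_{n+1}$ be the algebra generated by $\calA_n'$ and $A_n$.
  This completes the construction.

  Condition (c) ensures that $\calA = \bigcup_{n \in \N} \calA_n$ is a
  $\Gamma$-invariant algebra generating the Borel sets. Given $c \in
  2^\N$, condition (f) ensures that $\mu_{c \upharpoonright m}$ and
  $\mu_{c \upharpoonright n}$ agree on $\calA_n'$ whenever $m \ge n$.
  Their common values define a finitely additive probability measure
  $\mu_c$ on $\calA$. If $A$ and $C$ are as in condition (e), then
  $\mu_c(A \setminus C) \le 2^n 4^{-n}$. So every set in $\calA$ is
  approximated from within by compact sets in $\calA$, from which it
  follows that $\mu_c$ is countably additive. We also use $\mu_c$ to
  denote its unique extension to the Borel sets. As $\mu_c(A)$ is a
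  continuous function of $c$ for all $A \in \calA$, the map $c \mapsto
  \mu_c$ is Borel.

  \begin{lemma} \label{perturbations:reduction:limit}
    If $c \in 2^\N$, $n \in \N$, and $\tau \in T_n$, then
    $|\mu_c|_\tau \le |\mu_{c \upharpoonright n}|_\tau + 2 \epsilon_n$.
  \end{lemma}

  \begin{proof}
    By condition (d), every function occurring in $\tau$ is a uniform
    limit of $\calA$-simple functions. So the signed measures whose
    norms are $|\mu_{c \upharpoonright m}|_\tau$ converge, on each set
    in $\calA$, to the one whose norm is $|\mu_c|_\tau$. As the norm
    can be computed from finite partitions into sets in $\calA$, it
    follows that $|\mu_c|_\tau \le \liminf_m |\mu_{c \upharpoonright
    m}|_\tau$. Now apply condition (g).
  \end{proof}

  \begin{lemma}
    Each $\mu_c$ is quasi-invariant, ergodic, and non-hyperfinite.
  \end{lemma}

  \begin{proof}
    Quasi-invariance follows from condition (a), Lemma
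    \ref{perturbations:reduction:limit}, and Proposition
    \ref{ergodicity:criterion}. If $B$ is an invariant Borel set, then
    every signed measure of the form $\sigma - \gamma_* \sigma$ assigns
    it the value zero. So condition (b) and Lemma
    \ref{perturbations:reduction:limit} ensure that $|\mu_c(A \cap B) -
    \mu_c(A) \mu_c(B)| \le 3 \epsilon_n$ for all $n \in \N$ and $A \in
    \calA_n$. Then $B$ is independent of $\calA$, and therefore of
    itself, thus $\mu_c$ is ergodic. Finally,
    \[
      \sum_{\tau \in T} |\mu_c|_\tau \le 2 \epsilon |T| < \kappa \mu(K)
        = \kappa \mu_c(K),
    \]
    so Proposition \ref{perturbations:certificate} implies that $\mu_c$
    is non-hyperfinite.
  \end{proof}

  By condition (f), the sets $A_n$ are independent with respect to
  $\mu_c$, and $\mu_c(A_n) = t + c(n) r_n t (1 - t)$. If $c$ and $d$
  are not $\Etwo$-related, then $\sum_n (\mu_c(A_n) - \mu_d(A_n))^2 =
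  \infty$, so Kakutani's theorem (see \cite{Kakutani}) ensures that
  $\mu_c$ and $\mu_d$ are mutually singular.

  Suppose now that $c \mathrel{\Etwo} d$. The density of $\mu_c$ with
  respect to $\mu_d$ on $\calA_n$ is $\prod_{i < n} Z_i$, where
  \[
    Z_i = \frac{1 + c(i) r_i (\one_{A_i} - t)}{1 + d(i) r_i (\one_{A_i}
      - t)}.
  \]
  With respect to $\mu_d$, these factors are independent and have mean
  one. Moreover, $|Z_i - 1| \le 2 r_i$, and $Z_i = 1$ when $c(i) =
  d(i)$. The densities therefore form a martingale whose second moments
  are at most $\prod_{c(i) \neq d(i)} (1 + 4 r_i^2) < \infty$, so
  $\mu_c \ll \mu_d$. By symmetry, the two measures are equivalent.
\end{proof}

The dichotomy is now at hand. We note that the set $M$ in its statement
is Borel, by Theorem \ref{intro:complexity} and Segal's theorem that
the set of hyperfinite measures is Borel (see \cite{ConleyMiller}).

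\begin{proof}[Proof of Theorem \ref{intro:dichotomy}]
  The two conditions are incompatible, since $\Etwo$ is not essentially
  countable. If every measure in $M$ is strongly ergodic, then Theorem
  \ref{intro:decomposition} yields condition (1). Otherwise,
  Proposition \ref{perturbations:reduction} yields condition (2).
\end{proof}

\begin{remark}
  Both alternatives occur with $M \neq \emptyset$. The relations of
  \cite{GrebikLutz} satisfy condition (1), as they have only finitely
  many non-hyperfinite ergodic measure classes. On the other hand, the
  product of a measure in $M$ with the coin-tossing measure on $2^\N$
  is ergodic and non-hyperfinite, but not strongly ergodic, for the
  product of $E$ with eventual equality. So this product satisfies
  condition (2).
\end{remark}

\end{document}
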